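\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem*{assI}{Assumption A-IND}
\newtheorem*{assII}{Assumption A-IID}

\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbb C}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Id}{\mathbf I}
\newcommand{\SC}{I_{\mathsf{SC}}}
\newcommand{\OFDM}{I_{\mathsf{OFDM}}}
\newcommand{\GM}{\mathsf{GM}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\title{The Cost of Diagonalizing a Gaussian Channel:\\ Single Carrier Is Never Worse than OFDM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a linear Gaussian channel driven by i.i.d.\ symbols from a fixed, not necessarily Gaussian, distribution. The information rate then depends on the orthonormal waveforms that carry the symbols. We prove that the waveforms that diagonalize the channel are always the worst choice: for every channel matrix and every symbol distribution of finite variance, the mutual information is at least that of the parallel channel with the same singular values. For channels with intersymbol interference, it follows that the rate of single-carrier modulation is at least that of OFDM, for every constellation, every channel, and every signal-to-noise ratio. This settles a question left open by Carmon, Shamai, and Weissman. The proof integrates the I-MMSE relation along a path that clips the spectrum of the channel at a rising level. For non-Gaussian symbols, we bound the gap between the two rates from below and show that it vanishes only when the channel is flat. We also obtain a single-letter lower bound on the single-carrier rate that dominates both the OFDM rate and the Shamai--Ozarow--Wyner bound. An example shows that the comparison can fail with two transmit antennas.
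\end{abstract}

\begin{IEEEkeywords}
Intersymbol interference; OFDM; Single-carrier modulation; I-MMSE; Entropy power inequality; Unitary precoding.
\end{IEEEkeywords}

\section{Introduction}
Most transmitters draw their symbols from a fixed constellation and place them on a set of orthonormal waveforms. If the symbols were circularly symmetric Gaussian, the choice of waveforms would have no effect on the achievable rate. For the constellations used in practice it does have an effect. We show that one choice, the one that makes the receiver simplest, always gives the lowest rate.

\begin{figure}[h]
\centering
\begin{tikzpicture}[>=latex,box/.style={draw,thick,fill=blue!10,minimum height=0.8cm,minimum width=1.2cm}]
\node (x) at (0,0) {$X^n$};
\node[box] (u) at (2,0) {$U$};
\node[box] (h) at (4.3,0) {$H$};
\node[draw,thick,circle,inner sep=1pt] (p) at (6.2,0) {$+$};
\node (y) at (7.7,0) {$Y$};
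\node (z) at (6.2,1) {$Z$};
\draw[->,thick] (x)--(u); \draw[->,thick] (u)--(h); \draw[->,thick] (h)--(p);
\draw[->,thick] (p)--(y); \draw[->,thick] (z)--(p);
\node at (0,-0.75) {\scriptsize i.i.d.\ symbols};
\node at (2,-0.75) {\scriptsize waveforms};
\node at (4.3,-0.75) {\scriptsize channel};
\end{tikzpicture}
\caption{Transmission of i.i.d.\ symbols over a linear Gaussian channel. The columns of the unitary matrix $U$ are the waveforms.}
\label{fig:system}
\end{figure}

The setting is depicted in Figure~\ref{fig:system}. The symbols $X^n=(X_1,\ldots,X_n)$ are independent copies of a complex random variable $X$, and the receiver observes $Y=HUX^n+Z$, where $Z$ is standard complex Gaussian noise. Let $I_X(s)$ be the mutual information of the scalar channel $X\mapsto\sqrt s\,X+Z_1$. If the columns of $U$ are right singular vectors of $H$, the channel splits into $n$ scalar channels whose gains are the eigenvalues $\lambda_1,\ldots,\lambda_n$ of $H^*H$. Our main result is that, for every unitary $U$,
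\begin{equation}\label{eq:intro}
I(X^n;HUX^n+Z)\;\ge\;\sum_{j=1}^n I_X(\lambda_j).
\end{equation}

\subsection*{Single Carrier vs.\ OFDM}
The best-known instance of this comparison concerns the intersymbol interference (ISI) channel
\begin{equation}\label{eq:isi}
Y_k=\sum_j h_jX_{k-j}+Z_k,\qquad a(\theta)\equiv\Big|\sum_j h_je^{-\mathrm ij\theta}\Big|^2 .
\end{equation}
Single-carrier modulation feeds the symbols directly into \eqref{eq:isi}. Its information rate $\SC$ has no known closed form for non-Gaussian symbols. Orthogonal frequency-division multiplexing (OFDM) places the symbols on complex exponentials, which diagonalize the channel. Neglecting the cyclic prefix, its rate is
\[
\OFDM=\frac1{2\pi}\int_0^{2\pi}I_X(a(\theta))\,d\theta .
\]
Each scheme has an apparent weakness. OFDM wastes the strong tones, on which the constellation saturates. Single carrier spreads every symbol over all the tones, at the price of interference between symbols. Numerical evidence \cite{FPFR} and the analysis of Carmon, Shamai, and Weissman \cite{CSW} both favor single carrier. Whether
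\begin{equation}\label{eq:question}
\SC\ge\OFDM
\end{equation}
holds for every input distribution and every channel was left open in \cite{CSW}. We prove that it does.

\subsection*{Example: Two Tones}
Let $n=2$ and $H=\diag[\sqrt{g_1},\sqrt{g_2}]$ with $g_1>g_2$. Let the symbols be QPSK, and let $U$ be the normalized Hadamard matrix. The strong tone then carries $S=(X_1+X_2)/\sqrt2$.

If $g_2=0$, the right side of \eqref{eq:intro} is at most $2$ bits, while the left side tends to $H(S)=3$ bits as $g_1\to\infty$. In this case \eqref{eq:intro} follows from the entropy power inequality.

If $g_2>0$, both sides of \eqref{eq:intro} start at $0$ and tend to $4$ bits as the gains are scaled up by a common factor. Their derivatives in that factor therefore cannot be ordered, unless the two sides coincide. We raise the gains in a different order. First raise both from $0$ to $g_2$. The channel stays white, so the two schemes collect the same information. Then raise only the first gain, from $g_2$ to $g_1$. By the I-MMSE relation, the left side of \eqref{eq:intro} now grows at a rate equal to the minimal mean-squared error (MMSE) in estimating $S$ at the gains $(s,g_2)$. Improving the gains to $(s,s)$ can only lower this error. At $(s,s)$ the channel is white again, and the error equals the scalar MMSE $I_X'(s)$, which is the rate at which the right side grows. The general proof follows the same path, and it is equally short.

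\subsection*{Related Works}
Franceschini, Pighi, Ferrari, and Raheli \cite{FPFR} compared single-carrier and multicarrier information rates numerically. The closest work to ours is \cite{CSW}, which compares the two rates through the Shamai--Laroia approximation \cite{SL} of $\SC$,
\[
I_{\mathsf{SL}}=I_X\Big(\exp\Big\{\frac1{2\pi}\int_0^{2\pi}\log(1+a(\theta))\,d\theta\Big\}-1\Big).
\]
It is shown there that $\OFDM$ exceeds $I_{\mathsf{SL}}$ by at most a constant that depends only on the input distribution. This constant is zero for BPSK and QPSK, and small for larger QAM constellations. Carmon and Shamai \cite{CS} showed that $I_{\mathsf{SL}}\le\SC$ for finite-entropy inputs at sufficiently high signal-to-noise ratio (SNR), but also that this inequality is not valid in general. The route through $I_{\mathsf{SL}}$ thus gives \eqref{eq:question} only in certain regimes. Our proof does not use it. Rigorous lower bounds on $\SC$ include the bound of Shamai, Ozarow, and Wyner \cite{SOW}, which we use in Section~\ref{sec:isi}, and the bounds of \cite{JM,CS}.

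For matrix channels, it is known that a diagonalizing precoder need not be optimal for non-Gaussian inputs \cite{PRV}, and that suitable rotations increase the diversity of a constellation under fading \cite{BV,GC}. These works exhibit precoders that help. Inequality \eqref{eq:intro} says that no unitary precoder hurts. When $H^*H$ is a multiple of a projection, \eqref{eq:intro} follows from the Zamir--Feder generalization of the entropy power inequality \cite{ZF}.

Our main tool is the I-MMSE relation of Guo, Shamai, and Verd\'u \cite{GSV}, in the matrix form developed in \cite{PV,RPD}. Comparing estimation errors under a better observation is the method by which \cite{GSV2} proves the Zamir--Feder inequality. What we add is the path of integration, which handles an arbitrary spectrum. It resembles the level-set decomposition that defines the Lov\'asz extension of a submodular function \cite{Lovasz}. Our bound on the gap uses a covariance inequality of the kind that underlies Bayesian Cram\'er--Rao bounds \cite{WW}. The extension to inputs that are only nearly i.i.d.\ combines Marton's transportation-cost inequality \cite{Marton} with continuity of entropy, in the manner of Polyanskiy and Wu \cite{PW}.

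\subsection*{Contributions}
Our first result, Theorem~\ref{thm:block}, proves \eqref{eq:intro} and a version of it for independent symbols with different distributions. It also gives an explicit lower bound on the gap, and shows that for non-Gaussian symbols equality holds only if $U$ diagonalizes $H^*H$. Theorem~\ref{thm:isi} proves \eqref{eq:question} for every integrable power response, with strict inequality whenever the symbols are non-Gaussian and the channel is not flat. Theorem~\ref{thm:layers} shows that the gap $\SC-\OFDM$ is superadditive over layers of the spectrum. It yields a lower bound on $\SC$ that can tend to the full entropy of the constellation while $\OFDM$ stays below an arbitrarily small fraction of it and the bound of \cite{SOW} is zero.

\subsection*{Paper Organization}
Section~\ref{sec:problem} sets up the problem. Section~\ref{sec:mmse} collects the facts we need about the MMSE matrix and states three lemmas. Sections~\ref{sec:block} and~\ref{sec:isi} treat block transmission and the ISI channel, respectively. Section~\ref{sec:conclusions} concludes. The longer proofs are in the appendices.

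\subsection*{Notation}
Logarithms are natural, and information is in nats unless bits are specified. Noise vectors have independent circularly symmetric Gaussian entries of unit variance and are independent of the symbols. We call a complex random variable Gaussian if its real and imaginary parts are jointly Gaussian, possibly with a singular covariance. For Hermitian matrices, $A\preceq B$ means that $B-A$ is positive semidefinite, $\|A\|_1$ is the trace norm, and $f(A)$ is defined by applying $f$ to the eigenvalues. The identity matrix is $\Id$. We write $[x]^+=\max\{x,0\}$, and for $0\le r<u\le\infty$,
\[
x\wedge u=\min\{x,u\},\qquad x^{[r,u]}=\min\{\max\{x,r\},u\}.
\]
The same notation applies to functions and to Hermitian matrices. The uniform probability measure on $[0,2\pi)$ is $\mu$, and $L^1$ norms are taken with respect to it.

\section{Problem Formulation}\label{sec:problem}

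\subsection{Channel Setup}
Let $X^n$ be a random vector in $\C^n$ with covariance at most $\Id$, and let $Y=HX^n+Z$. The statistic $H^*Y$ is sufficient for $X^n$, and its conditional law given $X^n$ depends on $H$ only through the \emph{SNR matrix} $A=H^*H$. We may therefore define
\[
\Ic(A)\equiv I(X^n;Y),\qquad
M(A)\equiv\E\big[(X^n-\E[X^n|Y])(X^n-\E[X^n|Y])^*\big]
\]
for every $A\succeq0$. The waveform matrix of Figure~\ref{fig:system} replaces $A$ by $U^*AU$. Real channels with real symbols are included, since the imaginary part of their output is pure noise. We use the following assumptions.

\begin{assI}[independent symbols]
The entries of $X^n$ are independent, with mean zero and variance at most one.
\end{assI}
\begin{assII}[i.i.d.\ symbols]
The entries of $X^n$ are independent copies of a random variable $X$ with mean zero and variance one.
\end{assII}
The conditions on the mean and variance are only a normalization, because the mean does not affect the mutual information and a common scale can be absorbed into $A$.

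\subsection{The Eigenmode Rate}
Under Assumption A-IID, consider the scalar channel $Y_1=\sqrt s\,X+Z_1$ and set
\[
I_X(s)=I(X;Y_1),\qquad v_s(y)=\E\big[|X-\E[X|Y_1]|^2\,\big|\,Y_1=y\big],\qquad m(s)=\E[v_s(Y_1)].
\]
The \emph{eigenmode rate} of $A$ is $\tr I_X(A)$, the sum of $I_X$ over the eigenvalues of $A$. It equals $\Ic(A)$ when $A$ is diagonal. Under Assumption A-IND, we write $I_i$ and $m_i$ for the functions $I_X$ and $m$ of the $i$-th symbol.

The gap between $\Ic(A)$ and the eigenmode rate will be expressed through the fluctuation of the posterior variance,
\begin{equation}\label{eq:kappa}
\kappa(s)\equiv\tfrac12\,\E\big|v_s(Y_1)-m(s)\big| .
\end{equation}
For $\tau>0$ and a function $\omega(t,s)$ with values in $[0,1]$, define
\begin{equation}\label{eq:Phi}
\Phi_\tau(\omega)\equiv\frac{\tau}{1+\tau}\int_0^\infty\Big(\big[\kappa(t)\,\omega(t,t+\tau)-m(t)+m(t+\tau)\big]^+\Big)^2dt .
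\end{equation}

\subsection{Special Case I: Block Transmission Setting}
Here $n$ is fixed and $A\succeq0$ is arbitrary. We denote by $\Pi_s$ the orthogonal projection onto the span of the eigenvectors of $A$ whose eigenvalues exceed $s$. Thus
\begin{equation}\label{eq:layercake}
A=\int_0^\infty\Pi_s\,ds .
\end{equation}
For $t\le s$, the extent to which each symbol is shared between the modes above $s$ and the modes at or below $t$ is measured by
\begin{equation}\label{eq:omegaA}
\omega_A(t,s)\equiv\frac1n\sum_{i=1}^n[\Pi_s]_{ii}\,\big(1-[\Pi_t]_{ii}\big).
\end{equation}

\subsection{Special Case II: Intersymbol Interference Setting}
Here Assumption A-IID holds and $a\ge0$ is an integrable function on $[0,2\pi)$. If $n$ symbols are sent through \eqref{eq:isi} and the whole output is observed, the SNR matrix is the Toeplitz matrix
\[
T_n(a)=\int a(\theta)\,e_\theta e_\theta^*\,d\mu(\theta),\qquad e_\theta=(1,e^{\mathrm i\theta},\ldots,e^{\mathrm i(n-1)\theta})^\top .
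\]
We define
\begin{equation}\label{eq:rates}
\SC(a)\equiv\lim_{n\to\infty}\frac1n\Ic(T_n(a)),\qquad \OFDM(a)\equiv\int I_X(a)\,d\mu .
\end{equation}
The limit exists by Proposition~\ref{prop:circ} below. For a channel with finitely many taps, the other usual ways of treating the ends of the block change the SNR matrix by $O(1)$ in trace norm. By Proposition~\ref{prop:mmse}(iii), they lead to the same rate. Finally, we set
\[
\beta(s)\equiv\mu\{a>s\},\qquad \omega_a(t,s)\equiv\beta(s)\,(1-\beta(t)),\qquad \GM(a)\equiv\exp\int\log a\,d\mu,
\]
where $\GM(a)=0$ if the integral is $-\infty$.

\section{Estimation-Theoretic Interlude and Preliminary Results}\label{sec:mmse}

\subsection{The MMSE Matrix}
The I-MMSE relation \cite{GSV} states, in its complex form, that every random vector $V$ with $\E\|V\|^2<\infty$ satisfies
\begin{equation}\label{eq:immse}
I(V;V+Z)=\int_0^1\E\big\|V-\E[V\,|\,\sqrt w\,V+Z]\big\|^2\,dw .
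\end{equation}
In particular, $I_X(s)=\int_0^sm(w)\,dw$, so $I_X$ is nondecreasing and $1$-Lipschitz. The following consequences of \eqref{eq:immse} are standard \cite{PV,RPD}.

\begin{prop}\label{prop:mmse}
Let $A,B,D\succeq0$. Then:
\begin{itemize}
\item[(i)] $0\preceq M(A+D)\preceq M(A)\preceq\Id$.
\item[(ii)] $\Ic(A+D)-\Ic(A)=\int_0^1\tr\big(D\,M(A+wD)\big)\,dw$.
\item[(iii)] $|\Ic(A)-\Ic(B)|\le\|A-B\|_1$.
\end{itemize}
\end{prop}
\begin{proof}
Two observations with independent noises and SNR matrices $A$ and $D$ together form an observation with SNR matrix $A+D$. Conditioning on more data lowers the error covariance, which gives (i). For (ii), the left side is the information carried by the second observation given the first. Apply \eqref{eq:immse} to $V=D^{1/2}X^n$ under its conditional law given the first observation, and average. For (iii), take $D=[B-A]^+$. Then $B\preceq A+D$, so (i) and (ii) give $\Ic(B)\le\Ic(A+D)\le\Ic(A)+\tr D$. The other direction is symmetric.
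\end{proof}

\subsection{Clipping the Spectrum}
The next lemma holds without any independence assumption on the symbols.

\begin{lem}[clipping]\label{lem:clip}
For every $A\succeq0$ and $0\le r<u\le\infty$,
\begin{align}
\Ic(A\wedge u)-\Ic(A\wedge r)&=\int_r^u\tr\big(\Pi_s\,M(A\wedge s)\big)\,ds \label{eq:path}\\
&\ge\Ic\big(A^{[r,u]}\big)-\Ic(r\Id). \label{eq:layer}
\end{align}
\end{lem}
\begin{proof}
The eigenvalues of $A$ cut $(0,\infty)$ into finitely many intervals. On each of them $\Pi_s$ is constant, and $s\mapsto A\wedge s$ is affine with derivative $\Pi_s$. Applying Proposition~\ref{prop:mmse}(ii) on each interval gives \eqref{eq:path}.

Now let $B=A^{[r,u]}$, so that $B\wedge u=B$ and $B\wedge r=r\Id$. For $r<s<u$, the eigenvectors of $B$ with eigenvalues above $s$ span the range of $\Pi_s$, and $B\wedge s\succeq A\wedge s$. Hence \eqref{eq:path}, applied to $B$, and Proposition~\ref{prop:mmse}(i) give
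\[
\Ic(B)-\Ic(r\Id)=\int_r^u\tr\big(\Pi_sM(B\wedge s)\big)\,ds\le\int_r^u\tr\big(\Pi_sM(A\wedge s)\big)\,ds. \qedhere
\]
\end{proof}

\subsection{Coupling between Modes}
For circularly symmetric Gaussian symbols, weakening some modes of a white channel has no effect on the estimation error in the other modes. The following two lemmas show that it does have an effect for every non-Gaussian distribution. Their proofs are in Appendices~\ref{app:cross} and~\ref{app:kappa}.

\begin{lem}\label{lem:cross}
Suppose that Assumption A-IID holds. Let $\Pi$ and $P$ be orthogonal projections on $\C^n$ with $\Pi P=0$, and set $\omega=\frac1n\sum_i\Pi_{ii}P_{ii}$. For $t\ge0$, $\tau>0$, and $s=t+\tau$,
\[
\frac1n\tr\Big(\Pi\big(M(s\Id-\tau P)-M(s\Id)\big)\Big)\ge\frac{\tau}{1+\tau}\Big(\big[\kappa(t)\,\omega-m(t)+m(s)\big]^+\Big)^2 .
\]
\end{lem}

\begin{lem}\label{lem:kappa}
Suppose that $X$ is not Gaussian. Then $\kappa(t)>0$ for every $t>0$. Consequently, if $\lim_{\tau\downarrow0}\omega(t,t+\tau)>0$ for all $t$ in some nonempty open subinterval of $(0,\infty)$, then $\Phi_\tau(\omega)>0$ for all sufficiently small $\tau$.
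\end{lem}

\section{Block Transmission Setting}\label{sec:block}
Combining the three lemmas gives our first result. The proof is in Appendix~\ref{app:block}.

\begin{thm}\label{thm:block}
Let $A\succeq0$.
\begin{itemize}
\item[(i)] Under Assumption A-IND,
\begin{equation}\label{eq:ind}
\Ic(A)\ge\sum_{i=1}^n\big[I_i(A)\big]_{ii}.
\end{equation}
\item[(ii)] Under Assumption A-IID, for every $\tau>0$,
\begin{equation}\label{eq:iid}
\Ic(A)\ge\tr I_X(A)+n\,\Phi_\tau(\omega_A)\ge\tr I_X(A).
\end{equation}
\item[(iii)] Under Assumption A-IID, if $X$ is not Gaussian, then $\Ic(A)=\tr I_X(A)$ if and only if $A$ is diagonal.
\end{itemize}
\end{thm}

\subsection{Discussion}
The matrices $A$ and $U^*AU$ have the same eigenvalues, so (ii) implies \eqref{eq:intro}. Equivalently,
\[
\min_{U\ \mathrm{unitary}}\Ic(U^*AU)=\tr I_X(A).
\]
The eigenmode rate is therefore the best possible lower bound on the mutual information that depends on the channel only through its singular values. By (iii), for non-Gaussian symbols the minimizers are exactly the matrices $U$ that diagonalize $A$. For circularly symmetric Gaussian symbols, every $U$ gives $\log\det(\Id+A)$.

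Transmitters that use probabilistic shaping often produce symbols that are not exactly independent, for instance blocks of a fixed composition. The comparison survives such deviations, uniformly in the channel. Write $\Ic_Q$ for the function $\Ic$ when $X^n$ has law $Q$, and $h_2$ for the binary entropy function. The proof of the following corollary is also in Appendix~\ref{app:block}.

\begin{cor}\label{cor:near}
Let $X$ have law $P_X$ on a finite constellation $\mathcal X$. Suppose that $Q$ is a law on $\mathcal X^n$ with $D(Q\|P_X^n)\le2n\epsilon^2$, where $0\le\epsilon\le1/2$. Then, for every $A\succeq0$ and every diagonal matrix $\Lambda$ with the same eigenvalues,
\[
\Ic_Q(A)\ge\Ic_Q(\Lambda)-2n\big(h_2(\epsilon)+2\epsilon\log|\mathcal X|\big).
\]
\end{cor}
If $Q$ is uniform over the sequences of composition $P_X$, then $D(Q\|P_X^n)\le|\mathcal X|\log(n+1)$, and the correction term is $o(n)$.

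\subsection{Example: Rotations under Block Fading}
Let $H=\diag[\sqrt{g_1},\ldots,\sqrt{g_n}]$, where the gains are random and known only to the receiver. For a fixed unitary $U$, the outage probability at rate $R$ is
\[
p_U(R)=\Pr\big[\Ic(U^*H^*HU)<nR\big].
\]
Theorem~\ref{thm:block} applies to each realization of the gains, so
\[
p_U(R)\le\Pr\Big[\sum_{j=1}^nI_X(g_j)<nR\Big]=p_{\Id}(R).
\]
Thus no rotation increases the outage probability. This holds for every constellation, rate, and joint law of the gains, and at every SNR.

\section{Intersymbol Interference Setting}\label{sec:isi}
We pass from matrices to rates by the usual circulant approximation \cite{HM,Gray}. Let $\theta_l=2\pi l/n$, and let $a_n$ be the step function that equals the average of $a$ on each interval $[\theta_l,\theta_{l+1})$. Define
\[
C_n(a)\equiv\frac1n\sum_{l=0}^{n-1}a_n(\theta_l)\,e_{\theta_l}e_{\theta_l}^* .
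\]
This circulant matrix has eigenvalues $a_n(\theta_l)$ and orthonormal eigenvectors $e_{\theta_l}/\sqrt n$. The next proposition is known in essence, and part (ii) is the bound of Shamai, Ozarow, and Wyner \cite{SOW}. Since we need both parts for arbitrary integrable $a$, we prove them in Appendix~\ref{app:circ}.

\begin{prop}\label{prop:circ}
For every integrable $a\ge0$:
\begin{itemize}
\item[(i)] The limit in \eqref{eq:rates} exists, and $\SC(a)=\lim_{n\to\infty}\frac1n\Ic(C_n(a))$.
\item[(ii)] $\SC(a)\ge I_X(\GM(a))$.
\end{itemize}
\end{prop}

Denote the gap between the two schemes by $\Delta(a)\equiv\SC(a)-\OFDM(a)$. The following two theorems are proved in Appendix~\ref{app:isi}.

\begin{thm}\label{thm:isi}
Under Assumption A-IID, for every integrable $a\ge0$ and every $\tau>0$,
\begin{equation}\label{eq:main}
\SC(a)\ge\OFDM(a)+\Phi_\tau(\omega_a)\ge\OFDM(a).
\end{equation}
If $X$ is not Gaussian, then $\SC(a)=\OFDM(a)$ if and only if $a$ is constant almost everywhere.
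\end{thm}

\begin{thm}\label{thm:layers}
Under Assumption A-IID, let $a\ge0$ be integrable and fix levels $0=s_0<s_1<\cdots<s_k=\infty$. Set $b_j=a^{[s_{j-1},s_j]}$. Then
\begin{equation}\label{eq:super}
\Delta(a)\ge\sum_{j=1}^k\Delta(b_j),
\end{equation}
and consequently
\begin{equation}\label{eq:layers}
\SC(a)\ge\OFDM(a)+\sum_{j=1}^k\Big[I_X(\GM(b_j))-\OFDM(b_j)\Big]^+ .
\end{equation}
\end{thm}

\subsection{Discussion}
Theorem~\ref{thm:isi} establishes \eqref{eq:question}. It also covers OFDM with power allocation. Suppose that $a$ is bounded and that the tones receive powers $p(\theta)$ with $\int p\,d\mu=1$, so that OFDM achieves $\OFDM(pa)$. A single-carrier transmitter whose filter has power response $p$ uses the same average power and achieves $\SC(pa)\ge\OFDM(pa)$. This applies in particular to the optimal mercury/waterfilling allocation of \cite{LTV}. Theorem~\ref{thm:block} gives the same conclusion when the symbols of an OFDM block are spread over the tones by any unitary matrix.

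These statements compare information rates, so they presume an optimal receiver. They also presume the same symbol distribution on all tones. We make no claim about suboptimal equalizers, or about OFDM with a different constellation on each tone.

For $k=1$, the right side of \eqref{eq:layers} is the larger of $\OFDM(a)$ and the Shamai--Ozarow--Wyner bound. More layers allow each of the two bounds to be used on the range of gains where it is stronger. By Jensen's inequality, a layer on which $a$ is not constant contributes a positive term whenever $x\mapsto I_X(e^x)$ is strictly concave over the range of $\log b_j$.

\subsection{Example: Band-Limited Channel}
Let $X$ take finitely many values. Let $a=g$ on a set of measure $\beta_0\in(0,1)$ and $a=0$ elsewhere. Then
\[
\OFDM(a)=\beta_0I_X(g)\le\beta_0H(X),\qquad I_X(\GM(a))=0 .
\]
Apply \eqref{eq:layers} with $k=2$ and $s_1=s\le g$. The upper layer equals $g$ on the band and $s$ off the band, and we obtain
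\[
\SC(a)\ge I_X\big(g^{\beta_0}s^{1-\beta_0}\big)-(1-\beta_0)\,I_X(s).
\]
For $g\ge1$, choose $s=g^{-\beta_0/(2-2\beta_0)}$ and use $I_X(s)\le s$. This gives
\[
\SC(a)\ge I_X\big(g^{\beta_0/2}\big)-g^{-\beta_0/(2-2\beta_0)},
\]
and the right side tends to $H(X)$ as $g\to\infty$. The layered bound is thus asymptotically tight, although neither of its two ingredients exceeds $\beta_0H(X)$.

\subsection{Example: Two Transmit Antennas}
The comparison does not extend to vector-valued symbols. Let two antennas send independent QPSK streams over the channel
\[
Y_k=\sqrt g\,(X_{1,k}+X_{2,k-1})+Z_k .
\]
After relabeling the second stream, single-carrier transmission sees a memoryless channel. Its rate is at most $H(X_{1,1}+X_{2,1})=3$ bits. Under OFDM, the tone $\theta$ carries $X_{1,1}+e^{-\mathrm i\theta}X_{2,1}$. For all but finitely many $\theta$, this sum determines both symbols. By bounded convergence, the OFDM rate tends to $4$ bits as $g\to\infty$. Hence OFDM is strictly better here when $g$ is large.

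\section{Conclusions}\label{sec:conclusions}
We compared orthonormal waveforms for sending i.i.d.\ symbols over a linear Gaussian channel. The waveforms that diagonalize the channel always minimize the mutual information, and for non-Gaussian symbols they are the only minimizers. As a result, single-carrier modulation achieves at least the rate of OFDM on every ISI channel, and a strictly higher rate when the symbols are non-Gaussian and the channel is not flat. The same clipping argument gives a lower bound on the single-carrier rate that improves on the Shamai--Ozarow--Wyner bound.

Several questions remain. Our results identify the worst waveforms but not the best ones. The term $\Phi_\tau$ is sufficient to prove strict inequality, and we have not tried to optimize it. Finally, it would be useful to know for which multi-antenna channels and constellations single carrier keeps its advantage.

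\appendices

\section{Proof of Lemma~\ref{lem:cross}}\label{app:cross}
Within this proof we write $X$ for $X^n$. Let
\[
Y=\sqrt t\,X+Z,\qquad W=\sqrt\tau\,X+Z',
\]
where $Z$ and $Z'$ are independent. The three nested observations $Y$, $(Y,(\Id-P)W)$, and $(Y,W)$ have SNR matrices $t\Id$, $s\Id-\tau P$, and $s\Id$, respectively. Denote the corresponding conditional means of $X$ by $\hat X_0$, $\hat X_1$, and $\hat X_2$. By orthogonality,
\begin{equation}\label{eq:pyth}
\tr\Big(\Pi\big(M(s\Id-\tau P)-M(s\Id)\big)\Big)=\E\big\|\Pi(\hat X_2-\hat X_1)\big\|^2 .
\end{equation}
We bound the right side from below by correlating $\hat X_2-\hat X_1$ with a test vector.

Let $\sigma(y)=\sgn(v_t(y)-m(t))$ and $\phi(y)=\frac12\big(\sigma(y)-\E\,\sigma(Y_1)\big)$. Then
\begin{equation}\label{eq:phi}
|\phi|\le1,\qquad\E\,\phi(Y_1)=0,\qquad\E[\phi(Y_1)v_t(Y_1)]=\kappa(t).
\end{equation}
Put $G=\diag[\phi(Y_1),\ldots,\phi(Y_n)]$ and
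\[
\xi=\Pi GP\,\big(W-\sqrt\tau\,\hat X_0\big)=\sqrt\tau\,\Pi GP(X-\hat X_0)+\Pi GPZ' .
\]
The vector $\xi$ is a function of $(Y,W)$ and lies in the range of $\Pi$. The operator norm of $\Pi GP$ is at most one, so
\begin{equation}\label{eq:xinorm}
\E\|\xi\|^2\le\E\big\|W-\sqrt\tau\,\hat X_0\big\|^2=n(1+\tau m(t))\le n(1+\tau).
\end{equation}
Next,
\begin{align}
\E\big[(\hat X_2-\hat X_1)^*\xi\big]
&\overset{(a)}=\E\big[(X-\hat X_1)^*\xi\big]\nonumber\\
&\overset{(b)}=\sqrt\tau\,\E\tr\big(\Pi GP\,(X-\hat X_0)(X-\hat X_1)^*\big)\nonumber\\
&\overset{(c)}=\sqrt\tau\,\E\tr\big(\Pi GP\,(V-K)\big),\label{eq:corr}
\end{align}
where
\[
V=\diag[v_t(Y_1),\ldots,v_t(Y_n)],\qquad K=\E\big[(\hat X_1-\hat X_0)(\hat X_1-\hat X_0)^*\,\big|\,Y\big].
\]
Here (a) holds because $\xi$ is a function of $(Y,W)$. Step (b) holds because $PZ'$ has mean zero and is independent of $(X,Y,(\Id-P)W)$. For (c), condition on $Y$. The conditional covariance of $X$ is $V$, since the pairs $(X_i,Y_i)$ are independent. Moreover, $X-\hat X_1$ and $\hat X_1-\hat X_0$ are conditionally uncorrelated and sum to $X-\hat X_0$. Hence $\E[(X-\hat X_0)(X-\hat X_1)^*\,|\,Y]=V-K$.

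By \eqref{eq:phi} and the independence of the $Y_i$, only the terms with $i=j$ survive in
\begin{equation}\label{eq:mainterm}
\E\tr(\Pi GPV)=\sum_{i,j}\Pi_{ji}P_{ij}\,\E[\phi(Y_i)v_t(Y_j)]=n\,\kappa(t)\,\omega .
\end{equation}
Since $K\succeq0$, Proposition~\ref{prop:mmse}(i) gives
\begin{equation}\label{eq:errterm}
\big|\E\tr(\Pi GPK)\big|\le\E\tr K=\tr\big(M(t\Id)-M(s\Id-\tau P)\big)\le n\big(m(t)-m(s)\big).
\end{equation}
Combining \eqref{eq:corr}, \eqref{eq:mainterm}, and \eqref{eq:errterm},
\[
\Big|\E\big[(\hat X_2-\hat X_1)^*\xi\big]\Big|\ge n\sqrt\tau\,\big[\kappa(t)\,\omega-m(t)+m(s)\big]^+ .
\]
As $\xi=\Pi\xi$, the Cauchy--Schwarz inequality bounds the square of the left side by the product of $\E\|\xi\|^2$ and the right side of \eqref{eq:pyth}. The lemma now follows from \eqref{eq:xinorm}.

\section{Proof of Lemma~\ref{lem:kappa}}\label{app:kappa}
Fix $t>0$ and suppose that $\kappa(t)=0$. The function
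\[
\psi(y)=\log\E\exp\big(2\sqrt t\,\mathrm{Re}(\bar yX)-t|X|^2\big),\qquad y\in\C,
\]
is smooth, and differentiating twice shows that its Laplacian is $4t\,v_t(y)$. The output $\sqrt t\,X+Z_1$ has a positive density and $v_t$ is continuous, so $v_t\equiv m(t)$. Therefore $\psi(y)-t\,m(t)|y|^2$ is harmonic.

The exponent in the definition of $\psi$ is at most $|y|^2$, and Jensen's inequality gives $\psi\ge-t$. A harmonic function of at most quadratic growth is a polynomial of degree at most two, so $\psi$ is such a polynomial. Up to an additive constant and a rescaling of $y$, the function $\psi$ is the logarithmic Laplace transform of the probability measure proportional to $e^{-t|x|^2}P_X(dx)$. That measure is therefore Gaussian on an affine subspace of $\mathbb R^2$. Multiplying by $e^{t|x|^2}$, we see that $P_X$ is either a point mass or has a density on that subspace which is the exponential of a quadratic polynomial. Since $P_X$ is a probability measure, $X$ is Gaussian. This proves the first claim.

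For the second claim, note that $m$ is monotone and hence continuous at all but countably many points. At each continuity point $t$ in the given interval, the integrand in \eqref{eq:Phi} has a positive limit as $\tau\downarrow0$. By Fatou's lemma, the lower limit of the integral is positive.

\section{Proofs of Theorem~\ref{thm:block} and Corollary~\ref{cor:near}}\label{app:block}
\subsubsection*{Proof of Theorem~\ref{thm:block}}
For independent symbols, $M(s\Id)=\diag[m_1(s),\ldots,m_n(s)]$. We have
\begin{align*}
\Ic(A)&\overset{(a)}=\int_0^\infty\tr\big(\Pi_sM(A\wedge s)\big)\,ds
\overset{(b)}\ge\int_0^\infty\tr\big(\Pi_sM(s\Id)\big)\,ds\\
&=\sum_{i=1}^n\Big[\int_0^\infty m_i(s)\,\Pi_s\,ds\Big]_{ii}
\overset{(c)}=\sum_{i=1}^n\big[I_i(A)\big]_{ii}.
\end{align*}
Here (a) is \eqref{eq:path} with $r=0$ and $u=\infty$. Step (b) follows from $A\wedge s\preceq s\Id$ and Proposition~\ref{prop:mmse}(i). Step (c) holds because, on an eigenvector of $A$ with eigenvalue $\lambda$, the matrix in brackets acts as multiplication by $\int_0^\lambda m_i(s)\,ds=I_i(\lambda)$. This proves (i).

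For i.i.d.\ symbols, the same computation gives the identity
\begin{equation}\label{eq:gap}
\Ic(A)-\tr I_X(A)=\int_0^\infty\tr\Big(\Pi_s\big(M(A\wedge s)-M(s\Id)\big)\Big)\,ds,
\end{equation}
whose integrand is nonnegative. For $s>\tau$, set $t=s-\tau$ and $P=\Id-\Pi_t$. Then $\Pi_sP=0$ and $A\wedge s\preceq s\Id-\tau P$, so $M(A\wedge s)\succeq M(s\Id-\tau P)$. Apply Lemma~\ref{lem:cross} with $\Pi=\Pi_s$, for which $\omega=\omega_A(t,s)$. Integrating over $s>\tau$ proves (ii).

For (iii), equality is clear when $A$ is diagonal. Suppose that $A$ is not diagonal. By \eqref{eq:layercake}, there is a nonempty open subinterval of $(0,\infty)$ on which $\Pi_t$ is constant and not diagonal. An orthogonal projection $\Pi$ satisfies
\[
\Pi_{ii}(1-\Pi_{ii})=\sum_{j\ne i}|\Pi_{ij}|^2 .
\]
Hence $\lim_{\tau\downarrow0}\omega_A(t,t+\tau)=\omega_A(t,t)>0$ on that interval. By Lemma~\ref{lem:kappa} and (ii), the inequality is strict.

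\subsubsection*{Proof of Corollary~\ref{cor:near}}
Marton's inequality \cite{Marton} states that there is a coupling of $X^n\sim P_X^n$ and $\tilde X^n\sim Q$ such that
\[
\frac1n\sum_{i=1}^n\Pr[X_i\ne\tilde X_i]\le\sqrt{\frac{D(Q\|P_X^n)}{2n}}\le\epsilon .
\]
Each entry of $F=\tilde X^n-X^n$ takes at most $|\mathcal X|^2$ values. By subadditivity of entropy and concavity of $h_2$,
\[
H(F)\le n\eta,\qquad\eta\equiv h_2(\epsilon)+2\epsilon\log|\mathcal X| .
\]
For any $B\succeq0$, let $Y=B^{1/2}X^n+Z$ and $\tilde Y=B^{1/2}\tilde X^n+Z$. Given $F$, these outputs are translates of each other, so their differential entropies satisfy
\[
h(\tilde Y)\le h(\tilde Y|F)+H(F)=h(Y|F)+H(F)\le h(Y)+n\eta .
\]
The same holds with $Y$ and $\tilde Y$ exchanged. Thus $|\Ic_Q(B)-\Ic(B)|\le n\eta$, where $\Ic$ refers to the i.i.d.\ law. Use this for $B=A$ and $B=\Lambda$, together with $\Ic(A)\ge\tr I_X(A)=\Ic(\Lambda)$ from Theorem~\ref{thm:block}.

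\section{Proof of Proposition~\ref{prop:circ}}\label{app:circ}
Split $n+n'$ symbols into consecutive blocks $X'$ and $X''$ of lengths $n$ and $n'$. By the chain rule and the independence of the blocks,
\[
I(X',X'';Y)\le I(X';Y|X'')+I(X'';Y|X').
\]
The diagonal blocks of $T_{n+n'}(a)$ are $T_n(a)$ and $T_{n'}(a)$. Hence $\Ic(T_n(a))$ is subadditive in $n$, and the limit in \eqref{eq:rates} exists.

The maps $T_n$ and $C_n$ are linear. For every real integrable $f$, their definitions give
\begin{equation}\label{eq:contract}
\|T_n(f)\|_1\le n\|f\|_{L^1},\qquad\|C_n(f)\|_1\le n\|f\|_{L^1}.
\end{equation}
Let $f$ be a real trigonometric polynomial of degree $d$, and let $n>2d$. The circulant matrix with eigenvalues $f(\theta_l)$ differs from $T_n(f)$ in at most $d(d+1)$ entries, each by at most $\|f\|_\infty$. It differs from $C_n(f)$ by at most $2\pi\|f'\|_\infty$ in trace norm. Thus $\|T_n(f)-C_n(f)\|_1=O(1)$. Trigonometric polynomials are dense in $L^1$, so \eqref{eq:contract} yields $\|T_n(a)-C_n(a)\|_1=o(n)$. Part (i) follows from Proposition~\ref{prop:mmse}(iii).

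For (ii), we may assume that $\GM(a)>0$. Write $T_n(a)=R^*R$ with $R$ upper triangular. Then
\[
|R_{ii}|^2=\det T_i(a)/\det T_{i-1}(a),
\]
with $\det T_0(a)=1$. By Szeg\H o's theorem \cite{GS}, this ratio decreases to $\GM(a)$ as $i\to\infty$. In the channel $Y=RX^n+Z$, the output $Y_i$ involves only $X_i,\ldots,X_n$. Therefore
\[
\Ic(T_n(a))\ge\sum_{i=1}^nI(X_i;Y_i\,|\,X_{i+1},\ldots,X_n)=\sum_{i=1}^nI_X(|R_{ii}|^2)\ge n\,I_X(\GM(a)).
\]

\section{Proofs of Theorems~\ref{thm:isi} and~\ref{thm:layers}}\label{app:isi}
We use throughout that $a_n\to a$ in $L^1$.

\subsubsection*{Proof of Theorem~\ref{thm:isi}}
Apply Theorem~\ref{thm:block}(ii) to $A=C_n(a)$. Every entry of every eigenvector $e_{\theta_l}/\sqrt n$ has squared modulus $1/n$. Hence each diagonal entry of $\Pi_s$ equals $\beta_n(s)\equiv\mu\{a_n>s\}$, and
\[
\omega_A(t,s)=\beta_n(s)(1-\beta_n(t))=\omega_{a_n}(t,s).
\]
We obtain
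\[
\frac1n\Ic(C_n(a))\ge\int I_X(a_n)\,d\mu+\Phi_\tau(\omega_{a_n}).
\]
The left side tends to $\SC(a)$ by Proposition~\ref{prop:circ}(i). The integral tends to $\OFDM(a)$ because $I_X$ is Lipschitz. Since $a_n\to a$ in measure, $\beta_n(s)\to\beta(s)$ at every $s$ with $\mu\{a=s\}=0$, that is, at all but countably many $s$. Fatou's lemma gives $\liminf_n\Phi_\tau(\omega_{a_n})\ge\Phi_\tau(\omega_a)$, which proves \eqref{eq:main}.

If $a$ is constant, then $T_n(a)$ is a multiple of $\Id$ and the two rates agree. Otherwise, $0<\beta(t)<1$ for every $t$ strictly between the essential infimum and the essential supremum of $a$. The function $\beta$ is right-continuous, so $\omega_a(t,t+\tau)\to\beta(t)(1-\beta(t))>0$ as $\tau\downarrow0$ for these $t$. If $X$ is not Gaussian, Lemma~\ref{lem:kappa} shows that $\Phi_\tau(\omega_a)>0$ for small $\tau$.

\subsubsection*{Proof of Theorem~\ref{thm:layers}}
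Apply \eqref{eq:layer} to $A=C_n(a)$ with $(r,u)=(s_{j-1},s_j)$, and sum over $j$. The left sides telescope, and $\Ic(r\Id)=nI_X(r)$, so
\begin{equation}\label{eq:sumlayers}
\Ic(C_n(a))\ge\sum_{j=1}^k\Big(\Ic\big(C_n(a)^{[s_{j-1},s_j]}\big)-n\,I_X(s_{j-1})\Big).
\end{equation}
The matrix $C_n(a)^{[r,u]}$ equals $C_n\big(a_n^{[r,u]}\big)$. Clipping is $1$-Lipschitz, so \eqref{eq:contract} gives
\[
\big\|C_n(a)^{[r,u]}-C_n\big(a^{[r,u]}\big)\big\|_1\le n\|a_n-a\|_{L^1}=o(n).
\]
Divide \eqref{eq:sumlayers} by $n$ and let $n\to\infty$. By Propositions~\ref{prop:mmse}(iii) and~\ref{prop:circ}(i),
\begin{equation}\label{eq:SClayers}
\SC(a)\ge\sum_{j=1}^k\big(\SC(b_j)-I_X(s_{j-1})\big).
\end{equation}
On the other hand, every $x\ge0$ satisfies the telescoping identity
\[
I_X(x)=\sum_{j=1}^k\Big(I_X\big(x^{[s_{j-1},s_j]}\big)-I_X(s_{j-1})\Big).
\]
Setting $x=a(\theta)$ and integrating shows that \eqref{eq:SClayers} holds with equality when $\SC$ is replaced by $\OFDM$. Subtracting this equality from \eqref{eq:SClayers} proves \eqref{eq:super}.

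Finally, $\Delta(b_j)\ge0$ by Theorem~\ref{thm:isi}, and $\Delta(b_j)\ge I_X(\GM(b_j))-\OFDM(b_j)$ by Proposition~\ref{prop:circ}(ii). Substituting both bounds into \eqref{eq:super} gives \eqref{eq:layers}.

\end{document}
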